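\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\lm}{l_{\max}}

\begin{document}
\title{Source Coding for Quasiarithmetic Penalties\\ Without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campbell's coding problem asks for a prefix code on $n$ symbols that minimizes $\sum_i p_i\varphi(l_i)$ for an increasing cost function $\varphi$. For convex $\varphi$, Baer found an optimal binary code in $O(n\lm)$ time, where $\lm\le n-1$ bounds the codeword lengths. Without convexity, the best general bound has been $O(n^2\lm)$. We obtain $O(n\lm)$ time under a much weaker hypothesis: roughly, that the increments of $\varphi$ decay no faster than $c^l$ for some $c>1/2$. This covers all power means, including the geometric and harmonic means, all costs whose increments lie between two positive constants, and periodic staircase costs. Without a length limit, the time for these problems falls from cubic to quadratic. The result holds for the wider class of differentially monotonic penalties, for which we show that the time bound is optimal once $\lm\ge2\log_2n$. We also show that, without differential monotonicity, the problem becomes NP-hard. This settles the complexity of Huffman trees with arbitrary nondecreasing leaf costs.
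\end{abstract}

\section{Introduction}

A Huffman code \cite{Huff} has the least arithmetic mean of codeword lengths. Campbell \cite{Camp} proposed minimizing instead a quasiarithmetic mean $\varphi^{-1}(\sum_i p_i\varphi(l_i))$, with $\varphi$ increasing but not necessarily convex. Baer \cite{Baer} gave a fast algorithm for convex $\varphi$. The subject of this paper is how much of that hypothesis is needed.

We work with binary codes and, as in \cite{Baer}, let each symbol have its own cost function. The problem is
\begin{equation}
\mbox{minimize}\quad\sum_{i=1}^n f_i(l_i)\qquad\mbox{subject to}\quad\sum_{i=1}^n2^{-l_i}\le1,\quad l_i\in\{0,\ldots,\lm\}.
\label{problem}
\end{equation}
Here $n\ge2$ and $\lceil\log_2n\rceil\le\lm\le n-1$; the choice $\lm=n-1$ amounts to having no length limit. Each $f_i$ is real valued and nondecreasing, with $f_i(0)<f_i(1)$. No codeword is empty, so the value $f_i(0)$ may be chosen for convenience. Evaluations of $f_i$, arithmetic operations, and comparisons take unit time. Campbell's problem is the case $f_i=p_i\varphi$ with $p_1\ge\cdots\ge p_n>0$. It has the following property, a nonstrict form of the one named in \cite{Baer}.

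\begin{definition}
The costs are \emph{differentially monotonic} (d.m.) if, for each $l\ge1$, the increment $f_i(l)-f_i(l-1)$ is nonincreasing in $i$.
\end{definition}

The main theorem of \cite{Baer} reduces (\ref{problem}), for convex costs, to the Coin Collector's problem of Larmore and Hirschberg \cite{LaHi}. The resulting algorithm is polynomial for all convex costs, and takes $O(n\lm)$ time and $O(n)$ space if they are also d.m. Faster methods exist in special cases. Exponential costs with no length limit yield to a variant of Huffman's algorithm \cite{HKT,Park,Humb}, and Chi and Lian \cite{CL} recently solved the length-limited linear case in $O(n\log(\lm+1))$ time.

For nonconvex $\varphi$ the reduction fails, since the cheapest set of coins may pay for one bit of a codeword and not for the bit before it. The available method is then dynamic programming over partial trees \cite{Res,GXY}. The best bound we know of is that of Golin, Xu, and Yu \cite{GXY}, namely $O(n^2)$ per level, or $O(n^2\lm)$ in all. For unrelated $f_i$, Fujiwara and Jacobs \cite{FJ} proved the tree problem NP-hard when the costs need not be monotone. The complexity for nondecreasing nonconvex costs is stated as open in \cite{FSY}.

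We replace convexity by a parameter. Plot the points $(1-2^{-l},f_i(l))$ for $0\le l\le\lm$, and let $\hat f_i(l)$ be the height of their lower convex hull at $1-2^{-l}$. The slopes of the hull are
$$s_i(l)\triangleq2^l\bigl(\hat f_i(l)-\hat f_i(l-1)\bigr),\qquad1\le l\le\lm .$$

\begin{definition}
The \emph{index} of the costs is the least integer $g\ge1$ such that $s_i(l+g)\ge2s_i(l)$ for all $i$ and all $1\le l\le\lm-g$.
\end{definition}

Informally, if each symbol is charged a price per unit of Kraft sum, then doubling the price lengthens its preferred codeword by at most $g$ bits. Convex costs have $s_i(l)=2^l(f_i(l)-f_i(l-1))$, and so have index $1$.

Our main result, Theorem~\ref{main}, solves every d.m.\ instance in $2^{O(g)}n\lm$ time. Section~\ref{examples} shows that the index is bounded for many nonconvex costs. Section~\ref{props} proves that an optimal code then stays close to an easily computed guide, apart from stretches of levels that hold few codewords. Section~\ref{alg} turns this into an algorithm. It also shows that the time bound cannot be lowered and that differential monotonicity cannot be dropped. Table~\ref{tab} summarizes these results, and Section~\ref{concl} states what remains open.

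\begin{table}[h]
\centering
\begin{tabular}{l|ll}
costs & earlier & this paper\\ \hline
convex, d.m. & $O(n\lm)$ \cite{Baer} & $\Omega(n(\lm-\log_2n))$ evaluations needed\\
bounded index, d.m. & $O(n^2\lm)$ \cite{GXY} & $O(n\lm)$\\
index $g$, d.m. & $O(n^2\lm)$ \cite{GXY} & $2^{O(g)}n\lm$\\
bounded index, not d.m. & open \cite{FSY} & NP-hard
\end{tabular}
\caption{Time complexity of (\ref{problem}). The bound of \cite{GXY} is stated there for $f_i=p_i\varphi$.}
\label{tab}
\end{table}

\section{Examples}
\label{examples}

For $a<b$, let $\sigma_i(a,b)\triangleq(f_i(b)-f_i(a))/(2^{-a}-2^{-b})$ be the slope of a chord. Then
\begin{equation}
s_i(l)=\min_{l\le b\le\lm}\ \max_{0\le a<l}\ \sigma_i(a,b).
\label{minmax}
\end{equation}
Indeed, suppose that the hull edge over lengths $l-1$ and $l$ joins $a_0$ to $b_0$. No point lies below its line, so $\sigma_i(a,b_0)\le s_i(l)\le\sigma_i(a_0,b)$ whenever $a<l\le b$. By (\ref{minmax}), the slopes $s_i(l)$ are positive and nondecreasing in $l$. For d.m.\ costs they are nonincreasing in $i$.

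The following test does not involve the hull or the length limit.

\begin{theorem}
\label{test}
Let the $f_i$ be defined on all nonnegative integers. Fix an integer $m\ge1$ and constants $K\ge1$ and $c\in(\frac12,1]$. Suppose that $\Delta_i(l)\triangleq f_i(l+m)-f_i(l)$ satisfies
\begin{equation}
\Delta_i(l')\ge K^{-1}c^{\,l'-l}\Delta_i(l)\qquad\mbox{for }0\le l\le l'.
\label{decay}
\end{equation}
Then, for every $\lm$, the index is at most any integer $g\ge m$ with $(2c)^{g-m+1}\ge4K^2$.
\end{theorem}

\begin{IEEEproof}
A chord slope is a weighted average of the numbers $2^j(f_i(j)-f_i(j-1))$ that it spans. Taking $b=l$ in (\ref{minmax}), and using (\ref{decay}) and $2c>1$, we get
$$s_i(l)\le\max_{1\le j\le l}2^j\Delta_i(j-1)\le K2^l\Delta_i(l-1).$$
Now put $a=l+g-m$. Every $b\ge l+g$ has $\sigma_i(a,b)\ge2^a\Delta_i(a)$, so
$$s_i(l+g)\ge2^a\Delta_i(a)\ge K^{-1}2^{l-1}(2c)^{g-m+1}\Delta_i(l-1)\ge2s_i(l).$$
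\end{IEEEproof}

For $f_i=p_i\varphi$, condition (\ref{decay}) depends on $\varphi$ alone. It holds in each of the following cases.

\begin{enumerate}
\item \emph{Power means of every order $a$.} Here $\varphi(x)$ is $x^a$ for $a>0$, $\log x$ for $a=0$, and $-x^a$ for $a<0$. In the last two cases set $\varphi(0)=\varphi(1)-1$. The $l$th increment is $\Theta(l^{a-1})$, so $m=1$ and $c=3/4$ will do. Only the orders $a\ge1$ are convex.
\item \emph{Concave exponential costs}, $\varphi(x)=1-c^x$ with $\frac12<c<1$, now with an arbitrary length limit.
\item \emph{Oscillating costs.} Any $\varphi$ whose increments lie between two positive constants qualifies, with $m=c=1$.
\item \emph{Staircase costs}, $\varphi(x)=\alpha x+\lceil x/m\rceil$ with $\alpha\ge0$. These charge for each $m$-bit block that a decoder must read; see \cite{BGSS} for related decoding models.
\end{enumerate}
Sums of costs that satisfy (\ref{decay}) with the same $m$ satisfy it too. A cost that fails the test is $\varphi(x)=1-2^{-x}$, whose hull is a single line.

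\section{Properties}
\label{props}

Throughout this section the costs are d.m.\ with index $g$. We put
$$h\triangleq g+1,\qquad T\triangleq8^g2^h.$$

\subsection{Codes and Prices}

To break ties, replace $f_i$ by $(1+(n-i)\epsilon)f_i$. For small $\epsilon>0$, every optimal code for the new costs is optimal for the old ones. The index and the d.m.\ property are preserved, and now $s_1(l)>\cdots>s_n(l)$. No numerical value of $\epsilon$ is needed. The algorithm uses the new costs only to compare slopes, and this just means that, of two equal slopes, the one with larger $i$ counts as smaller.

Fix an optimal code $(l_1,\ldots,l_n)$ for the new costs. We may assume that its Kraft sum is $1$, since otherwise a longest codeword can be shortened. By differential monotonicity we may also assume $l_1\le\cdots\le l_n$. For $l\ge1$ define
\begin{equation}
x_l\triangleq|\{i:l_i\ge l\}|,\qquad
b_l\triangleq\sum_{i:\,l_i\ge l}2^{l-l_i},\qquad
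k_l\triangleq2x_l-b_l=\sum_{j\ge l}2^{l-j}x_j .
\label{xbk}
\end{equation}
The integer $b_l$ is the number of nodes at depth $l$ in the code tree.

A \emph{price} is a number $\theta>0$ different from all the slopes. At price $\theta$, the \emph{preferred length} $\lambda_i$ of symbol $i$ is the number of $l$ with $s_i(l)<\theta$. Thus $\lambda_1\le\cdots\le\lambda_n$. In analogy with (\ref{xbk}), put
$$A_l\triangleq|\{i:\lambda_i\ge l\}|,\qquad R_l\triangleq\sum_{j\ge l}2^{l-j}A_j .$$
The sets counted by $x_l$ and $A_l$ are both final segments of $\{1,\ldots,n\}$, so one of them contains the other.

Call $t$ a \emph{contact length} of symbol $i$ if $\hat f_i(t)=f_i(t)$. The lengths $0$, $\lambda_i$, and $\lm$ are contact lengths. The slope is constant between consecutive contact lengths, so these differ by at most $g$.

\subsection{Exchanges}

We compare the optimal code with the preferred lengths by an exchange argument, as is done for knapsack and integer programs in \cite{EW,PRW,CLMZ}. The new difficulty is that the sizes $2^{-l}$ span an exponential range, so a separate bound is needed at every scale.

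\begin{definition}
At a given price, a \emph{move} replaces $l_i$ by a contact length $t\ne l_i$ of symbol $i$ that lies between $l_i$ and $\lambda_i$, inclusive. It is a \emph{shortening} if $t<l_i$ and a \emph{lengthening} otherwise. Its \emph{size} is $|2^{-t}-2^{-l_i}|$, and its \emph{gain} is $f_i(l_i)-f_i(t)+\theta(2^{-l_i}-2^{-t})$. It is \emph{far} if $|t-l_i|>g$, and \emph{near} otherwise.
\end{definition}

Suppose that moves are made on distinct symbols, with shortenings of total size $U$ and lengthenings of total size $V\ge U$. The Kraft inequality still holds, and the cost rises by $\theta(V-U)$ minus the total gain. Optimality therefore implies
\begin{equation}
\mbox{total gain}\le\theta(V-U).
\label{opt}
\end{equation}

\begin{lemma}
\label{gain}
Every move has positive gain. A far move with $a=\min(t,l_i)$ has gain greater than $\theta2^{-a-g-1}$, and hence greater than $\theta2^{-g-1}$ times its size.
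\end{lemma}

\begin{IEEEproof}
We have $f_i(l_i)\ge\hat f_i(l_i)$ and $f_i(t)=\hat f_i(t)$. So the gain of a shortening and the gain of a lengthening are at least
$$\sum_{j=t+1}^{l_i}(s_i(j)-\theta)2^{-j}\qquad\mbox{and}\qquad\sum_{j=l_i+1}^{t}(\theta-s_i(j))2^{-j},$$
respectively. All terms are positive, because $t$ lies between $l_i$ and $\lambda_i$.

For a far move, the sum includes $j=a+1$ and $j=a+g+1$, and $s_i(a+g+1)\ge2s_i(a+1)$. In a shortening this gives $s_i(a+g+1)>2\theta$, so the term $j=a+g+1$ exceeds $\theta2^{-a-g-1}$. In a lengthening it gives $s_i(a+1)<\theta/2$, so the term $j=a+1$ exceeds $\theta2^{-a-2}\ge\theta2^{-a-g-1}$. Finally, the size is less than $2^{-a}$.
\end{IEEEproof}

\begin{lemma}
\label{exchange}
Let $u$ be an integer power of $2$. Consider a family of shortenings and a family of lengthenings at one price, on distinct symbols, each move having size at most $u$. Then one of the two families has total size less than $8^gu$.
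\end{lemma}

\begin{IEEEproof}
Suppose that both totals are at least $8^gu$.

Assume first that the far moves of one family have total size at least $2^{g+1}u$. Select some of them with total size $S\in[2^{g+1}u,(2^{g+1}+1)u)$. By Lemma~\ref{gain}, their gain exceeds $\theta u$. The partial sums of the other family grow in steps of at most $u$ and reach $8^gu>S$. One of them therefore lies in $(S-u,S]$, and one lies in $[S,S+u)$. Choosing the appropriate one gives $0\le V-U<u$, which contradicts (\ref{opt}).

Otherwise the near moves of each family have total size greater than $(8^g-2^{g+1})u\ge g4^gu$. Hence there are $e,e'\in\{1,\ldots,g\}$ such that the shortenings by exactly $e$ bits, and the lengthenings by exactly $e'$ bits, each have total size greater than $4^gu$. Put $Q=2^e-1$ and $Q'=2^{e'}-1$.

Divided by $Q$, the sizes of these shortenings are powers of $2$, each at most $u$, whose sum exceeds $Q'u$. When such powers are added in nonincreasing order, the partial sums hit every multiple of $u$ up to the total. So some of the shortenings have total size exactly $QQ'u$. By symmetry, so do some of the lengthenings. Then $V=U$ and the gain is positive, again contradicting (\ref{opt}).
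\end{IEEEproof}

\subsection{Proximity to a Guide}

No single price need describe the whole optimal code. We therefore use a guide that represents all prices at once. Let $Z_l$ be the empty list for $l>\lm$. For $l=\lm,\ldots,1$, form the sorted list $Z_l$ by merging the \emph{fresh} entries $s_n(l),\ldots,s_1(l)$ with the entries in the even positions of $Z_{l+1}$. These are the lists of Package-Merge \cite{LaHi}, with the addition of pairs replaced by sampling as in fractional cascading \cite{CG}.

Each list has fewer than $2n$ entries. Since $R_l=A_l+R_{l+1}/2$, induction shows that at any price $\theta$,
\begin{equation}
Z_l\mbox{ has exactly }\lfloor R_l\rfloor\mbox{ entries below }\theta,\mbox{ of which }A_l\mbox{ are fresh.}
\label{count}
\end{equation}
Let $\xi_l(k)$ be the number of fresh entries of $Z_l$ in positions at most $k$. This function is defined for all integers $k$, is nondecreasing, and vanishes if $k\le0$ or $l>\lm$.

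\begin{theorem}
\label{prox}
For every $l\ge1$ the following hold.
\begin{enumerate}
\item $x_l\le\xi_l(k_l)+T$.
\item If $x_l<\xi_l(k_l)-T$, then fewer than $T$ codewords have lengths in $[l-h,l-1]$, and none has length $l-h$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Both parts are trivial for $l>\lm$. Write $\xi=\xi_l(k_l)$ and $u=2^{h-l}$, so that $8^gu=T2^{-l}$.

\emph{Part 1.} Suppose $x_l>\xi+T$. Take $\theta$ just above the $(\xi+1)$st fresh entry of $Z_l$. That entry lies beyond position $k_l$, so (\ref{count}) gives $R_l>k_l$ and $A_l=\xi+1\le x_l-T$. Hence
\begin{equation}
\sum_{j>l}2^{l-j}(A_j-x_j)=(R_l-k_l)+(x_l-A_l)>T.
\label{deficit}
\end{equation}
At least $T$ symbols have $\lambda_i<l\le l_i$. Move each to its largest contact length below $l$, which is at least $\max(\lambda_i,l-g)$. These shortenings have sizes between $2^{-l}$ and $u$, so their total size is at least $8^gu$.

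Next move each symbol with $l\le l_i<\lambda_i$ to $\lambda_i$. This lengthening has size $\sum_{j=l_i+1}^{\lambda_i}2^{-j}<u$. Since $A_l\le x_l$, every symbol with $\lambda_i\ge l$ has $l_i\ge l$. So for each $j>l$, at least $A_j-x_j$ of the lengthened symbols have $l_i<j\le\lambda_i$. By (\ref{deficit}), the lengthenings have total size greater than $8^gu$. This contradicts Lemma~\ref{exchange}.

\emph{Part 2.} Take $\theta$ just below the $\xi$th fresh entry of $Z_l$. That entry lies in a position at most $k_l$, so (\ref{count}) gives $R_l<k_l$ and $A_l=\xi-1\ge x_l+T$. Hence
$$\sum_{j>l}2^{l-j}(x_j-A_j)=(k_l-R_l)+(A_l-x_l)>T.$$
Now every symbol with $l_i\ge l$ has $\lambda_i\ge l$. Move each symbol with $l\le\lambda_i<l_i$ to $\lambda_i$. Counting as in Part 1, we obtain a family $\mathcal U$ of shortenings, each of size less than $2^{-l}$, with total size greater than $8^gu$.

Let $G$ consist of the last $T$ symbols with $l_i<l$. Each has $\lambda_i\ge l$, and moving it to $\lambda_i$ is a lengthening with size in $[2^{-l},2^{-l_i})$. If all of $G$ had $l_i\ge l-h$, these moves and $\mathcal U$ would contradict Lemma~\ref{exchange}. So some member of $G$ is shorter than $l-h$. As the lengths are sorted, all symbols with lengths in $[l-h,l-1]$ belong to $G$, and there are fewer than $T$ of them.

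Suppose that one of them has length exactly $l-h$. Its move is far and has size $V<u$. By Lemma~\ref{gain}, its gain exceeds $\theta2^{h-l-g-1}=\theta2^{-l}$. Some part of $\mathcal U$ has total size $U\in(V-2^{-l},V]$, and this contradicts (\ref{opt}).
\end{IEEEproof}

\section{Algorithms}
\label{alg}

\subsection{State Notation}

We start from the usual top-down description of a code tree \cite{Res,GXY}. A \emph{state} is a triple of integers $(l,x,b)$ with $1\le l\le\lm+1$ and either $1\le b\le x\le n$ or $x=b=0$. It records that the last $x$ symbols remain to be placed and that there are $b$ nodes at level $l$. A \emph{step}
\begin{equation}
(l,x,b)\longrightarrow(l+1,\,x-t,\,2(b-t)),\qquad0\le t\le b,
\label{step}
\end{equation}
between two states gives length $l$ to the next $t$ symbols. Its cost is $\sum_{i=n-x+1}^{n-x+t}f_i(l)$, which prefix sums supply in constant time.

Paths from $(1,n,2)$ to $(\lm+1,0,0)$ correspond to sorted codes with Kraft sum $1$. We call the path of the code fixed in Section~\ref{props} the \emph{optimal path}. Its states are $(l,x_l,b_l)$. There can be on the order of $n^2\lm$ states, and our task is to avoid most of them.

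\subsection{Anchors}

\begin{definition}
A state $(l,x,b)$ is an \emph{anchor} if $|x-\xi_l(2x-b)|\le T$. A triple $(l,x,b)$, whether or not it is a state, \emph{lags} if $x<\xi_l(2x-b)-T$. The \emph{idle continuation} of an anchor $(l,x,b)$ with $l\le\lm$ is the sequence of triples $(j,x,2^{j-l}b)$ for $j\ge l$. The \emph{release level} $\rho$ of the anchor is the first $j>l$ at which this continuation does not lag.
\end{definition}

An anchor is determined by $l$, by $k=2x-b\in[0,2n)$, and by $x-\xi_l(k)\in[-T,T]$. So there are $O(Tn\lm)$ anchors, and they can be stored in an array. Nothing lags at level $\lm+1$, so release levels exist.

By Part 1 of Theorem~\ref{prox}, every state of the optimal path either lags or is an anchor. Its first and last states do not lag, so they are anchors. The path may lag for many levels, but the next lemma shows that it then has few choices.

\begin{lemma}
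\label{excursion}
Let $(l,x,b)$ be an anchor on the optimal path, with release level $\rho$, and let the next anchor on the path be at level $l'$. Then $\rho\le l'\le\rho+h-1$. No codeword has length in $[l,\rho-h-1]$, and fewer than $T$ codewords have lengths in $[l,l'-2]$.
\end{lemma}

\begin{IEEEproof}
For $j\ge l$, let $\tilde k_j=2x-2^{j-l}b$. Then $\tilde k_{j+1}=2(\tilde k_j-x)$, while $k_{j+1}=2(k_j-x_j)$ and $x_j\le x$. By induction, $\tilde k_j\le k_j$. Thus
$$x\ge x_{l'}\ge\xi_{l'}(k_{l'})-T\ge\xi_{l'}(\tilde k_{l'})-T,$$
and so $\rho\le l'$.

If some codeword has length $j\ge l$, then by Part 2 of Theorem~\ref{prox} the path does not lag at level $j+h$, or has ended before that level. Hence
\begin{equation}
j\ge l'-h\ge\rho-h\qquad\mbox{for every codeword length }j\ge l.
\label{late}
\end{equation}
This excludes lengths in $[l,\rho-h-1]$. If no codeword has length in $[l,\rho-1]$, the path follows the idle continuation up to level $\rho$, and $l'=\rho$. Otherwise (\ref{late}) gives $l'\le\rho-1+h$.

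The last claim is vacuous if $l'=l+1$. If $l'>l+1$, the path lags at level $l'-1$. By Theorem~\ref{prox}, fewer than $T$ codewords then have lengths in $[l'-1-h,l'-2]$. By (\ref{late}), these include all codewords with lengths in $[l,l'-2]$.
\end{IEEEproof}

\begin{lemma}
\label{release}
Given the functions $\xi_l$, all release levels can be found in $O(Tn\lm)$ time.
\end{lemma}

\begin{IEEEproof}
List the anchors of each level in decreasing order of $k$. This distributes them according to $x$, in increasing order of $b$. Now fix $x$. If a triple lags, then so does any triple at the same level with the same $x$ and smaller $b$.

Sweep $j=1,\ldots,\lm$. On reaching level $j$, we hold a stack of the anchors $(l,x,b)$ with $l<j<\rho$, with $b2^{-l}$ increasing toward the top. Their idle continuations lag at level $j$, whereas the anchors of level $j$ do not. The latter can therefore be pushed in increasing order of $b$ without disturbing the order of the stack.

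Next pop anchors, assigning each $\rho=j+1$, until the stack is empty or the continuation of the top anchor lags at level $j+1$. In the latter case all the continuations below it lag too. Every anchor is pushed and popped once. Anchors and lagging triples have $b\le2n$, so every triple tested has $b\le4n$.
\end{IEEEproof}

\subsection{A General Algorithm}

We can now prove the main result.

\begin{theorem}
\label{main}
For differentially monotonic costs of index $g$, an optimal code for (\ref{problem}) can be found deterministically in $2^{O(g)}n\lm$ time and space. In particular, for every fixed $\varphi$ satisfying (\ref{decay}), Campbell's problem can be solved in $O(n\lm)$ time, and thus in $O(n^2)$ time when there is no length limit.
\end{theorem}

\begin{IEEEproof}
The hulls, the lists $Z_l$, the functions $\xi_l$, and the prefix sums take $O(n\lm)$ time to compute. If $g$ is not given, it is found by trying $1,2,\ldots$ in turn. List the anchors and find their release levels by Lemma~\ref{release}.

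We build an acyclic graph on the anchors. For an anchor $(l,x,b)$ with $l\le\lm$ and release level $\rho$, jump along its idle continuation to level $l_0=\max(l,\rho-h)$. The jump places no symbols and costs nothing. If the resulting triple is not a state, the anchor gets no outgoing edges. Otherwise consider the nonempty sequences of steps from that state such that
\begin{enumerate}
\item the last step ends at an anchor of level at most $\rho+h-1$, and
\item the steps before the last place fewer than $T$ symbols in total.
\end{enumerate}
For each anchor that can be reached in this way, add an edge whose weight is the cost of the cheapest such sequence.

These edges are found by dynamic programming over at most $2h$ levels. An intermediate state $(j,x',b')$ has
$$0\le x-x'<T\qquad\mbox{and}\qquad0\le2^{j-l}b-b'<4^hT,$$
so there are at most $2hT^24^h$ of them. Each has at most $T$ steps to other intermediate states. By (\ref{step}), all steps from $(j,x',b')$ lead to states with the same value of $k$, namely $2(x'-b')$. So at most $2T+1$ of them end at anchors, and these can be listed directly. The work is $O(hT^34^h)$ per anchor, and $O(hT^44^hn\lm)=2^{O(g)}n\lm$ in all.

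Every path in this graph from $(1,n,2)$ to $(\lm+1,0,0)$ describes a code whose cost is the weight of the path. By Lemma~\ref{excursion}, each part of the optimal path between consecutive anchors is among the sequences considered. A shortest path, computed level by level, therefore has optimal cost. Repeating the local searches along it recovers the codeword lengths. The statement about Campbell's problem follows from Theorem~\ref{test}.
\end{IEEEproof}

For $g=1$ this recovers the time bound of \cite{Baer}. The theorem also improves on $O(n^2\lm)$ for unbounded $g$, as long as $g$ is at most a small constant times $\log n$.

\subsection{Optimality of the Time Bound}

The order $n\lm$ cannot be reduced in the generality of Theorem~\ref{main}, or even in that of \cite{Baer}, except possibly when $\lm$ is close to its least value.

\begin{theorem}
\label{lower}
Let $J=\lfloor(\lm-\lceil\log_2n\rceil)/6\rfloor\ge1$. Suppose that an algorithm learns the costs by evaluating them, and that it solves each instance with increasing, convex, d.m.\ costs with probability at least $2/3$. Then it makes at least $nJ/6$ evaluations in the worst case.
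\end{theorem}

\begin{IEEEproof}
We use costs $f_i(l)=w_i2^l$. For these, an optimal code is obtained by repeatedly merging two smallest weights $w$ and $w'$ into one of weight $2(w+w')$, with ties broken arbitrarily \cite{HKT,Park,Humb}.

Take $N=n-3J\ge n/2$ \emph{light} symbols with distinct weights in $[1,2)$. They merge into a tree of some weight $W_0$, which is optimal for them. Its leaf depths differ by at most one. Otherwise it would have a leaf at depth $d$ and two sibling leaves at depth at least $d+2$. Moving one of the siblings next to the shallow leaf would cost less than $2^{d+1}$ and save more than $2^{d+1}$. The tree thus has height at most $\lceil\log_2n\rceil$.

For $j=1,\ldots,J$, write $W=W_{j-1}$ and add three symbols of weights $2W$, $3W$, and $6W$. The earlier symbols merge into one tree of weight $W$ before these are touched. That tree then merges with $2W$ to give $6W$. The symbol $3W$ may now be merged with either item of weight $6W$. Both choices end in a tree of weight $W_j=48W$, but the earlier tree lies at depth $3$ in one and at depth $2$ in the other.

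There are therefore optimal codes with the light tree rooted at each depth from $2J$ to $3J$, and all of them respect the limit $\lm$. This gives $M=N(J+1)$ pairs $(i,l)$ such that $i$ is light and $l_i=l$ in some optimal code. For each such pair, form a modified instance by decreasing the single value $f_i(l)$ slightly. The original costs are strictly increasing, strictly convex, and strictly d.m., so the modified costs are too. Every optimal code for the modified instance has $l_i=l$.

Suppose that the algorithm makes at most $q$ evaluations, and fix its random choices. On the original instance it reads at most $q$ of the $M$ pairs and outputs a code that uses at most $N$ of them. It therefore fails on at least $M-q-N$ modified instances. Averaging over the random choices gives $q+N\ge2M/3$, so $q\ge N(2J-1)/3\ge nJ/6$.
\end{IEEEproof}

\subsection{The Need for Differential Monotonicity}

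For convex costs, giving up differential monotonicity adds only a logarithmic factor to the time \cite{Baer}. For nonconvex costs the effect is far greater.

\begin{theorem}
\label{hard}
Without differential monotonicity, problem (\ref{problem}) is NP-hard, even for strictly increasing rational costs of index at most $24$ and with no length limit.
\end{theorem}

The proof is in the Appendix. For increasing costs, an optimal code is a full binary tree, so this answers the question recorded in \cite{FSY}. It also shows that, unless $\mathrm P=\mathrm{NP}$, convexity cannot simply be deleted from the polynomial-time result of \cite{Baer}.

\section{Conclusion}
\label{concl}

The $O(n\lm)$ time bound for convex penalties extends to all differentially monotonic penalties of bounded index, among them every power mean. Within that class the bound is optimal for $\lm\ge2\log_2n$, and without differential monotonicity the problem is NP-hard.

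We have not reached the most natural goal, a quadratic-time algorithm for every increasing $\varphi$. When the index exceeds a constant multiple of $\log n$, as it can for small perturbations of $1-2^{-x}$, Lemma~\ref{exchange} is too weak to help, and the bound of \cite{GXY} stands. Our algorithm also has large constants, which we have not tried to reduce, and it lacks the linear space bound that \cite{Baer} achieves in the convex case. Finally, Theorem~\ref{lower} concerns general d.m.\ costs. It leaves open whether the product form $p_i\varphi(l)$ allows a subquadratic algorithm, as it does for linear $\varphi$ \cite{CL}.

\appendix[Proof of Theorem~\ref{hard}]

We reduce from Exact Cover by 3-Sets \cite{GJ}. Let $S_1,\ldots,S_N$ be three-element subsets of $\{1,\ldots,q\}$. Choose the least $\tau$ with $2^\tau>N$, and put
$$\omega_j=\sum_{e\in S_j}2^{-\tau e},\qquad\Omega=\sum_{e=1}^q2^{-\tau e}.$$
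No carries occur when the $\omega_j$ are added in base $2^\tau$. So a subfamily is an exact cover if and only if its $\omega_j$ sum to $\Omega$. All these numbers are multiples of $2^{-\tau q}$ and are less than $1$.

\emph{Cost functions.} A symbol with \emph{deadline} $a$, \emph{value} $v$, and \emph{wall} $z$ has cost
$$f(l)=v\,\psi(l-a)+\max(0,l-z),\qquad
\psi(y)=\begin{cases}0,&y\le0,\\ 1-\frac1{16}\left(\frac34\right)^{y-1},&y\ge1.\end{cases}$$
It is \emph{on time} if $l\le a$. Its \emph{saving} is $v-v\psi(l-a)$. This equals $v$ if the symbol is on time, and $\frac v{16}(\frac34)^{l-a-1}$ otherwise.

These costs satisfy (\ref{decay}) with $m=1$, $K=64$, and $c=3/4$. They continue to do so when a term $\epsilon l$ is added to make them strictly increasing. Theorem~\ref{test} then bounds the index by $24$. We can choose $\epsilon$, with polynomially many bits, so small that every optimal code for the new costs is optimal for the old ones. We therefore ignore this term.

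\emph{The instance.} Put $\mu_j=100^{-j}$, $a_j=30j$, and $\eta=\mu_N/(10N)$. Choose a polynomially bounded integer $D\ge a_N+30$ with
\begin{equation}
(3/4)^{D-a_N-3}<\eta2^{-\tau q}.
\label{deep}
\end{equation}
Let $D'=D+\tau(q+1)$ and $B=2^{-D}\Omega+N2^{-D'}$, so that $B\le2^{-D}$. For each $j$ there is a \emph{group} of five symbols:
\begin{itemize}
\item one \emph{large} symbol, with deadline $a_j$, value $4\mu_j+\eta\omega_j$, and wall $D'$;
\item four \emph{small} symbols, each with deadline $a_j+2$ and value $\mu_j$, whose walls are $D'$ and the three numbers $D+\tau e$ for $e\in S_j$.
\end{itemize}
Finally, for each term $2^{-z}$ in the finite binary expansion of $1-\sum_j2^{-a_j}-B$, add a \emph{filler} with value $0$ and wall $z$. The instance has polynomial size.

Consider the code that puts the small symbols at their deadlines and all other symbols at their walls. It satisfies the Kraft inequality and has total saving at least $4\sum_j\mu_j$. The values sum to less than $1$, so this code costs less than $1$. Hence an optimal code passes no wall, and it maximizes the total saving among such codes. Its fillers leave a Kraft sum of at most $\sum_j2^{-a_j}+B$ for the groups.

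\emph{Every group is settled.} Call a group \emph{settled} if its large symbol is on time or all four of its small symbols are. Designate that symbol, or those four, as its \emph{winners}, and the others as its \emph{losers}. The winners of group $j$ use a Kraft sum of at least $2^{-a_j}$.

Suppose that $j$ is the first unsettled group in an optimal code. The losers of earlier groups then share a Kraft sum of less than $2\cdot2^{-a_j}$, so their lengths are at least $a_j$. We bound the savings as follows.
\begin{itemize}
\item The earlier winners save at most $4\sum_{i<j}\mu_i+0.1\mu_j$.
\item The earlier losers save at most $\sum_{i<j}\frac5{16}\mu_i(\frac34)^{30(j-i)-3}<0.1\mu_j$.
\item Group $j$ saves at most $3\mu_j+\frac1{16}(\mu_j+5\mu_j)<3.4\mu_j$.
\item The later groups save at most $9\sum_{i>j}\mu_i<0.1\mu_j$.
\end{itemize}
The total is less than $4\sum_{i\le j}\mu_i$, which contradicts optimality.

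\emph{The losers encode the cover.} All groups are thus settled, and the losers share a Kraft sum of at most $B$. Their lengths are at least $D$, so by (\ref{deep}) they save less than $\eta2^{-\tau q}$ in total. Let $I$ be the set of groups won by the large symbol. Since no wall is passed, the losers have a Kraft sum of at least $2^{-D}\sum_{j\in I}\omega_j+N2^{-D'}$. Hence $\sum_{j\in I}\omega_j\le\Omega$. The winners save exactly $4\sum_j\mu_j+\eta\sum_{j\in I}\omega_j$.

If there is no exact cover, then $\sum_{j\in I}\omega_j\le\Omega-2^{-\tau q}$, and the optimal saving is less than $4\sum_j\mu_j+\eta\Omega$. If there is an exact cover, let the large symbol win in exactly its groups, and put winners at their deadlines and all other symbols at their walls. This code satisfies the Kraft inequality and saves at least $4\sum_j\mu_j+\eta\Omega$. An optimal code therefore decides whether an exact cover exists. \hfill$\blacksquare$

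\end{document}
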